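\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{intropro}{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\R}{\mathcal R}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\WDiv}{WDiv}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The Cox ring of the generic fiber, degree by degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laface and Ugaglia expressed a Cox ring of the generic fiber of a
fibration $X\to Y$ as a quotient of a localization of the Cox ring
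of $X$. We give a short proof of their theorem, which consists in
composing three maps that are bijective in each degree.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\pi\colon X\to Y$ be a proper surjective morphism, with
irreducible very general fiber, between normal varieties over an
algebraically closed field $\KK$ of characteristic zero. We assume
throughout that $\Cl(X)$ is finitely generated and that
$\KK[X]^*=\KK^*$, so that $X$ has a Cox ring
\[
 \R(X)=\bigoplus_{[D]\in\Cl(X)}\Gamma(X,\OO_X(D))
\]
(see~\cite{ADHL}). When $\pi$ is a birational morphism of projective
varieties and $\R(X)$ is finitely generated, one obtains $\R(Y)$ by
setting the equations of the exceptional divisors equal to $1$
\cite[Proposition~2.2]{HKL}. Laface and Ugaglia~\cite{LU} found a
formula of a similar shape for the generic fiber
$\imath\colon X_\eta\to X$. This is a variety over $k=\KK(Y)$, and its
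Cox rings are understood as in~\cite{DP}. The aim of this note is to
simplify the proof of their formula.

Write $D_\eta$ for the restriction of a divisor $D$ to $X_\eta$, and
call $D$ \emph{vertical} if $D_\eta=0$. The classes of vertical
divisors form a subgroup $\Cl_\pi(X)\subseteq\Cl(X)$. Let $\R_\pi(X)$
be the ring obtained from $\R(X)$ by inverting all non-zero
homogeneous elements with degree in $\Cl_\pi(X)$. Its components are
the Riemann--Roch spaces of the generic fiber.

\begin{intropro}\label{prop}
For every Weil divisor $D$ of $X$ we have
\[
 \R_\pi(X)_{[D]}\simeq\Gamma(X_\eta,\OO_{X_\eta}(D_\eta)).
\]
In degree zero, the pullback of rational functions identifies $k$ with
$\R_\pi(X)_0$.
\end{intropro}

The last assertion is~\cite[Proposition~1]{LU}, and it makes
$\R_\pi(X)$ a $k$-algebra. We can now state the formula.

\begin{introthm}[{\cite[Theorem~1]{LU}}]\label{thm}
Suppose that $\Cl_\pi(X)$ is torsion free. Then there are
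homomorphisms $u\colon\Cl_\pi(X)\to\R_\pi(X)^*$ such that each $u(w)$
is homogeneous of degree $-w$. For every such $u$ there is a Cox ring
$\R(X_\eta)$ and an isomorphism of $\Cl(X_\eta)$-graded $k$-algebras,
induced by $\imath$,
\[
 \R_\pi(X)/\langle 1-u(w):w\in\Cl_\pi(X)\rangle
 \longrightarrow\R(X_\eta).
\]
\end{introthm}

The isomorphism is written out in~\eqref{eq:formula}. As in the proof
in~\cite{LU}, the ring $\R(X_\eta)$ is chosen after $u$;
Example~\ref{ex} shows that this cannot be avoided.

The only earlier proof we know is the original one. It builds the
target first, by extending the character that defines $\R(X)$ to one
for $X_\eta$ and classifying all such extensions
\cite[Lemmas~4.1 and~4.2]{LU}. It then extracts a particular $u$ from
an extension, computes the kernel of $\R_\pi(X)\to\R(X_\eta)$, and
reaches the remaining $u$ through the classification. The $k$-algebra
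structure has a separate proof, based on
\cite[Lemmas~2.2 and~3.1]{LU}, and the group of divisors defining
$\R(X)$ is required to contain no non-zero vertical divisor.

None of this is needed if one starts from the quotient. Dividing by
the elements $1-u(w)$ does not alter the homogeneous components, so by
Proposition~\ref{prop} the quotient is made of the Riemann--Roch
spaces of $X_\eta$ with their usual multiplication. This forces it to
be a Cox ring: the defining character is read off at the end, from the
homogeneous preimages of $1$.

Describing Cox rings by maps that are bijective in each degree is an
idea we take from Bechtold~\cite{Be}, who defines Cox sheaves in this
way. Lemma~\ref{lem:graded}(i) is stated in~\cite[\S1]{Be}; for Cox
sheaves see also~\cite[\S1.4.3]{ADHL}. From~\cite[Propositions~2.1
and~3.3]{LU} we keep the description of the divisors of $X_\eta$ and
the device of clearing vertical poles. All of these are proved below.

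Section~\ref{sec:pre} contains the lemma on graded rings and the
definition of Cox rings, and Section~\ref{sec:div} the facts we need
about $X_\eta$. Proposition~\ref{prop} and Theorem~\ref{thm} are
proved in Sections~\ref{sec:prop} and~\ref{sec:thm}.
Section~\ref{sec:u}, which is not used in the proofs, discusses the
role of $u$.

\section{Preliminaries}\label{sec:pre}

\subsection{Graded rings}
Let $A$ and $B$ be commutative rings graded by abelian groups $G$ and
$H$, and let $p\colon G\to H$ be a homomorphism. A ring homomorphism
$A\to B$ is \emph{degreewise bijective} over $p$ if it maps $A_g$
bijectively onto $B_{p(g)}$ for every $g\in G$. This property is
preserved by composition.

A \emph{unit character} on a subgroup $N\subseteq G$ is a homomorphism
$u\colon N\to A^*$ with $u(n)\in A_{-n}$ for all $n$. We write
\[
 A/u:=A/\langle 1-u(n):n\in N\rangle.
\]
This ring is graded by $G/N$, since each $1-u(n)$ is homogeneous of
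degree zero for the $G/N$-grading of $A$.

\begin{lemma}\label{lem:graded}
Let $p\colon G\to H$ be surjective, with kernel $N$.
\begin{enumerate}
\item For every unit character $u$ on $N$, the projection $A\to A/u$
is degreewise bijective over $p$.
\item If $q\colon A\to B$ is degreewise bijective over $p$, then $q$
induces an isomorphism $A/v\to B$ for some unit character $v$ on $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i). Fix $g\in G$. The component $(A/u)_{p(g)}$ is the
quotient of $\bigoplus_{m\in N}A_{g+m}$ by the relations $a=u(n)a$,
for $a\in A_{g+m}$ and $m,n\in N$. The additive map to $A_g$ given on
$A_{g+m}$ by $a\mapsto u(m)a$ respects these relations, because
$u(m-n)u(n)a=u(m)a$. It fixes $A_g$ and sends every element to an
equivalent one. Hence it induces an inverse of $A_g\to(A/u)_{p(g)}$.

For (ii), let $v(n)$ be the unique element of $A_{-n}$ that $q$ sends
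to $1$, where $n\in N$. Uniqueness gives $v(0)=1$ and
$v(m+n)=v(m)v(n)$, so $v$ is a unit character, and $q$ factors through
$A/v$. By (i), the map $A/v\to B$ is bijective in every degree.
\end{proof}

\subsection{Cox rings}
The following construction is the one used
in~\cite[Constructions~1.1 and~1.2]{LU}, for both $X$ and $X_\eta$.

\begin{construction}\label{con}
Let $Z$ be a normal, geometrically integral variety over a field
$\kappa$ of characteristic zero, with $\Cl(Z)$ finitely generated and
$\bar\kappa[Z]^*=\bar\kappa^*$. Choose a finitely generated subgroup
$K\subseteq\WDiv(Z)$ that maps onto $\Cl(Z)$, and let $K^0$ be the
subgroup of its principal divisors. Inside the group algebra
$\kappa(Z)[K]$, consider the $K$-graded ring
\[
 S_K=\bigoplus_{D\in K}\Gamma(Z,\OO_Z(D))\,t^D .
\]
Both $ft^{-E}$ and its inverse lie in $S_K$ if and only if
$\dv(f)=E$. The unit characters on $K^0$ are therefore exactly the
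maps $v(E)=\chi(E)t^{-E}$, where $\chi\colon K^0\to\kappa(Z)^*$ is a
homomorphism with $\dv(\chi(E))=E$. A \emph{Cox ring} of $Z$ is a
$\Cl(Z)$-graded $\kappa$-algebra $S_K/v$, with $v$ a unit character on
$K^0$.
\end{construction}

\begin{remark}
The wording in~\cite{LU} differs in two inessential ways. First, the
quotient is taken at the level of sheaves. This gives the same ring:
by Lemma~\ref{lem:graded}(i), applied on each open set, the quotient
presheaf is a direct sum of sheaves $\OO_Z(D)$, one for each class, so
it is already a sheaf on the noetherian space $Z$. Second, divisors
and sections on $Z$ are described as the Galois invariant ones on
$Z_{\bar\kappa}$, which is equivalent by Galois descent.
Riemann--Roch spaces commute with base change, so $S_K/v$ is a
$\kappa$-form of the ring defined by $K$ and $\chi$ on
$Z_{\bar\kappa}$. In the language of~\cite{DP}, applied to Weil
divisors, its type is the inclusion $\Cl(Z)\to\Cl(Z_{\bar\kappa})$.
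\end{remark}

\section{Restriction to the generic fiber}\label{sec:div}

If $\pi$ maps an affine open set $\Spec A$ into an affine open set
$\Spec B$, the corresponding open set of $X_\eta$ is the spectrum of
the localization of $A$ at $B\setminus\{0\}$. Thus $X_\eta$ consists of
the points of $X$ above $\eta$, with unchanged local rings. In
particular it is normal, with function field $F=\KK(X)$, and its prime
divisors correspond to the prime divisors of $X$ that dominate $Y$,
with the same valuations.

So $D\mapsto D_\eta$ just deletes the components that do not dominate
$Y$. It is surjective and commutes with $\dv$. If $D_\eta$ is the
divisor of $f\in F^*$ on $X_\eta$, then $D-\dv(f)$ is vertical. Hence
\begin{equation}\label{eq:cl}
 \Cl(X_\eta)=\Cl(X)/\Cl_\pi(X).
\end{equation}

\begin{lemma}\label{lem:const}
We have $\Gamma(X_\eta,\OO_{X_\eta})=k$. Consequently an effective
principal divisor on $X_\eta$ is zero.
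\end{lemma}

\begin{proof}
The Stein factorization of $\pi$ consists of a surjection $X\to Y'$
and a finite morphism of varieties $Y'\to Y$, of degree
$d=\dim_k\Gamma(X_\eta,\OO_{X_\eta})$. In characteristic zero a general
fiber of $Y'\to Y$ has $d$ points, so a general fiber of $\pi$ has at
least $d$ connected components. Therefore $d=1$. A function with
effective divisor on $X_\eta$ is regular by normality, so it lies in
$k^*$.
\end{proof}

The base change of $X_\eta$ to $\bar k$ is normal, as the
characteristic is zero, and by the lemma its ring of global functions
is $\bar k$. It is thus integral, and Construction~\ref{con} applies
to $X_\eta$.

\section{Proof of Proposition~\ref{prop}}\label{sec:prop}

Fix any presentation $\R(X)=S_K/v$ as in Construction~\ref{con}; the
group $K$ may contain vertical divisors. Define a $K$-graded ring $T$,
with $S_K\subseteq T\subseteq F[K]$, by
\[
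 T=\bigoplus_{D\in K}\Gamma(X_\eta,\OO_{X_\eta}(D_\eta))\,t^D .
\]

\begin{proof}[Proof of Proposition~\ref{prop}]
Let $\Sigma$ be the multiplicative set of non-zero elements
$gt^B\in S_K$ with $[B]\in\Cl_\pi(X)$. We claim that
$T=\Sigma^{-1}S_K$.

If $gt^B\in\Sigma$, then $(\dv(g)+B)_\eta$ is effective and principal,
hence zero by Lemma~\ref{lem:const}. So $gt^B$ is a unit of $T$.
Conversely, let $0\ne ft^D\in T$. The negative part $V\geq0$ of
$\dv(f)+D$ is vertical. Since $K$ maps onto $\Cl(X)$, we can write
$V=\dv(g)+B$ with $B\in K$. Then $gt^B\in\Sigma$ and
$gt^B\cdot ft^D\in S_K$, which proves the claim.

By Lemma~\ref{lem:graded}(i), the image of $\Sigma$ in $\R(X)$ is
precisely the set inverted in $\R_\pi(X)$. Localization commutes with
quotients, so $\R_\pi(X)=T/v$. By the same lemma the projection
\begin{equation}\label{eq:rho}
 \rho\colon T\to\R_\pi(X)
\end{equation}
is degreewise bijective over $K\to\Cl(X)$. This gives the first
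assertion, every divisor being linearly equivalent to one in $K$. In
degree zero we have $T_0=k$, and $\rho$ sends a function
$f/g=ft^B/gt^B$ of $k$ to the fraction of homogeneous elements of
$\R(X)$ that represents it.
\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{sec:thm}

Let $K_\eta\subseteq\WDiv(X_\eta)$ be the image of $K$. It is finitely
generated and maps onto $\Cl(X_\eta)$. Since it is free, the
restriction $K\to K_\eta$ has a homomorphic section $\sigma$.

\begin{proof}[Proof of Theorem~\ref{thm}]
The group $\Cl_\pi(X)$ is finitely generated and torsion free, so it
has a basis $[D_1],\dots,[D_r]$ with $D_i\in K$. Each $(D_i)_\eta$ is
the divisor on $X_\eta$ of some $f_i\in F^*$. Then $f_it^{-D_i}$ is a
unit of $T$, and $[D_i]\mapsto\rho(f_it^{-D_i})$ defines a unit
character on $\Cl_\pi(X)$. This proves the first assertion.

Now let $u$ be any unit character on $\Cl_\pi(X)$. Consider the
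homomorphisms of $k$-algebras
\[
 S_{K_\eta}\xrightarrow{\ ft^E\,\mapsto\,ft^{\sigma(E)}\ }T
 \xrightarrow{\ \rho\ }\R_\pi(X)\longrightarrow\R_\pi(X)/u .
\]
Each is degreewise bijective: the first by the definition of $T$, the
second by~\eqref{eq:rho}, and the third by Lemma~\ref{lem:graded}(i)
and~\eqref{eq:cl}. The composite map of grading groups
\[
 K_\eta\xrightarrow{\ \sigma\ }K\longrightarrow\Cl(X)
 \longrightarrow\Cl(X_\eta)
\]
is the class map of $X_\eta$. By Lemma~\ref{lem:graded}(ii) we obtain
an isomorphism of $\Cl(X_\eta)$-graded $k$-algebras
\[
 S_{K_\eta}/v_\eta\longrightarrow\R_\pi(X)/u,
\]
for some unit character $v_\eta$ on the principal divisors of
$K_\eta$. The left-hand side is by definition a Cox ring $\R(X_\eta)$.

It remains to see that the inverse isomorphism is induced by $\imath$.
For $D\in K$, the element $t^{D-\sigma(D_\eta)}$ is a unit of $T$ whose
image in $\R_\pi(X)/u$ has degree zero, so this image is a scalar
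$c(D)\in k^*$. Writing
$ft^D=t^{D-\sigma(D_\eta)}\cdot ft^{\sigma(D_\eta)}$, we find that the
inverse is given by
\begin{equation}\label{eq:formula}
 [ft^D]\longmapsto c(D)\,[\imath^*(f)\,t^{D_\eta}],
 \qquad ft^D\in T.
\end{equation}
This is the pullback of sections along $\imath$, normalized by the
character $c$. If $K$ contains no non-zero vertical divisor, as is
assumed in~\cite[\S4]{LU}, then $\sigma(D_\eta)=D$ and $c=1$, so
\eqref{eq:formula} is exactly the map considered there.
\end{proof}

\section{The choice of the unit character}\label{sec:u}

\begin{remark}
Torsion freeness of $\Cl_\pi(X)$ served only to produce $u$, and it is
also necessary for that purpose. Suppose that $u$ exists and that
$w=[D]\in\Cl_\pi(X)$, with $D\in K$, satisfies $nw=0$ for some $n>0$.
Write $u(w)=\rho(ft^{-D})$. Then $f^nt^{-nD}$ and $v(nD)$ have the same
degree, and $\rho$ sends both to $1$, so they are equal. Hence
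$n\dv(f)=nD$ on $X$, and $w=0$.
\end{remark}

\begin{remark}
If $\Cl(X_\eta)$ is torsion free, then $\R_\pi(X)/u$ does not depend on
$u$, up to isomorphism. Indeed, $\Cl_\pi(X)$ is then a direct summand
of $\Cl(X)$, so the ratio $u'/u\colon\Cl_\pi(X)\to k^*$ of two unit
characters extends to a homomorphism $\gamma\colon\Cl(X)\to k^*$.
Multiplication by $\gamma(-w)$ in degree $w$ is an automorphism of
$\R_\pi(X)$ taking $u$ to $u'$.
\end{remark}

In general no single Cox ring of $X_\eta$ serves for every $u$, as our
final example shows.

\begin{example}\label{ex}
Let $\pi\colon X\to\mathbb P^1$ be the smooth rational elliptic surface
obtained by resolving the pencil $y^2z=x^3-sxz^2$, so that $k=\KK(s)$.
The group $\Cl(X)$ is free, while the difference of the points
$(0:0:1)$ and $(0:1:0)$ gives a class $m\in\Cl(X_\eta)$ of order two.

In a Cox ring of $X_\eta$, the ratio of two non-zero homogeneous
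elements of equal degree is an element of $F^*$. Take non-zero
homogeneous $a,b$ with $\deg a-\deg b=m$. The class of $a^2/b^2$ in
$F^*/F^{*2}$ is an invariant of the Cox ring, since another pair
$a',b'$ changes this function by $(a'b/ab')^2$.

Lift $m$ to $w\in\Cl(X)$, and choose non-zero homogeneous
$a,b\in\R(X)$ with $\deg a-\deg b=w$. By~\eqref{eq:formula}, the
invariant of a Cox ring attached to $u$ is the class of
$u(2w)a^2/b^2$. As $\Cl(X)$ is free and $w\notin\Cl_\pi(X)$, the element
$2w$ lies in $\Cl_\pi(X)$ but not in $2\Cl_\pi(X)$. So there is a
homomorphism $\ell\colon\Cl_\pi(X)\to\mathbb Z$ with $\ell(2w)$ odd.
Replacing $u$ by $s^{\ell}u$ multiplies the invariant by $s$, which is
not a square in $F$ because $k$ is algebraically closed in $F$.
\end{example}

\end{document}
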